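\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\FtL}{\mathcal F_{\tau,L}}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\Sh}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title{Periodic stripes under a volume constraint:\\ all densities and incommensurate boxes}
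\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a generalized antiferromagnetic functional in dimension $d\ge2$, in which the $1$-perimeter competes with a repulsive kernel decaying with power $p$, among periodic sets of prescribed density $\alpha$. Daneri and Runa proved that, close to the critical coupling, minimizers are periodic stripes, provided that $p\ge d+2$, that $\alpha$ stays away from $0$ and $1$, and that the side of the box is a multiple of the optimal period. We show that one range of couplings works for all $\alpha\in(0,1)$, and for all $p$ above a threshold smaller than $d+2$. We then remove the commensurability assumption. For boxes containing many periods we find, up to multiplicative constants, the exact region of parameters in which minimizers are stripes whatever the mismatch between box and period. It contains all sufficiently large boxes. Outside this region, at low density, a mismatch makes sets with dislocations better than every one-dimensional set.
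\end{abstract}

\section{Introduction}

Let $d\ge2$, $p>d+1$, $\beta=p-d-1$, $0<\tau<1$, $L>0$ and $Q_L=[0,L)^d$. For a $Q_L$-periodic set $E\subset\R^d$ of locally finite perimeter, with reduced boundary $\partial E$ and normal $\nu^E$, let
\begin{multline}\label{eq:F}
\FtL(E)=\frac1{L^d}\Big(-\mathrm{Per}_1(E,Q_L)+\int_{\R^d}K_\tau(\zeta)\Big[\int_{\partial E\cap Q_L}\sum_{i=1}^d|\nu^E_i||\zeta_i|\dd\mathcal H^{d-1}\\
-\int_{Q_L}|\chi_E(x)-\chi_E(x+\zeta)|\dd x\Big]\dd\zeta\Big),
\end{multline}
where $\mathrm{Per}_1(E,Q_L)=\int_{\partial E\cap Q_L}\|\nu^E\|_1\dd\mathcal H^{d-1}$ and $K_\tau(\zeta)=(\|\zeta\|_1+\tau^{1/\beta})^{-p}$. Up to a change of scale, this is the energy of a system with surface tension $J_c-\tau$ and repulsive kernel $(\|\zeta\|_1+1)^{-p}$, where $J_c$ is the surface tension above which the pure phases are optimal.

The \emph{density} of $E$ is $|E\cap Q_L|/L^d$. We call $E$ \emph{one-dimensional} if $\chi_E$ depends on a single coordinate. By \emph{periodic stripes of density $\alpha$ and period $2h$} we mean the set
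\[
\bigcup_{k\in\Z}[2kh,(2k+2\alpha)h)\times\R^{d-1},
\]
up to translations, permutations of the coordinates and null sets. Let $\Lambda(\tau,\alpha)$ be the infimum of $\FtL(E)$ over all $L$ and all one-dimensional sets of density $\alpha$.

For $p\ge d+2$ and small $\tau$, Daneri and Runa \cite{DR21} showed that $\Lambda(\tau,\alpha)$ is attained by periodic stripes with a unique period $2h^*_{\tau,\alpha}$. Their main theorem states that for every $\bar\alpha\in(0,1/2]$ there is $\bar\tau(\bar\alpha)>0$ such that, if $\tau\le\bar\tau(\bar\alpha)$, $\alpha\in[\bar\alpha,1-\bar\alpha]$ and $L\in 2h^*_{\tau,\alpha}\N$, these stripes are the minimizers of $\FtL$ among all sets of density $\alpha$. This does not decide whether, at a fixed $\tau$, stripes give way to droplets as $\alpha\to0$. Our first theorem shows that they do not, and also lowers the exponent.

\begin{theorem}\label{thm:main}
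For every $d\ge2$ there is $p_d\in(d+1,d+2)$ such that, for every $p>p_d$, there is $\bar\tau=\bar\tau(d,p)>0$ with the following property. Let $0<\tau\le\bar\tau$ and $\alpha\in(0,1)$. Then $\Lambda(\tau,\alpha)$ is attained by periodic stripes with a unique period $2h^*_{\tau,\alpha}$, and for every $L>0$ and every $Q_L$-periodic set $E$ of density $\alpha$
\[
\FtL(E)\ge\Lambda(\tau,\alpha),
\]
with equality if and only if $E$ consists of periodic stripes of period $2h^*_{\tau,\alpha}$. In particular, if $L\in2h^*_{\tau,\alpha}\N$, these stripes are the only minimizers of density $\alpha$.
\end{theorem}

When $L$ is not a multiple of the optimal period, stripes must be strained to fit in the box, and they may prefer to release the strain through defects. The outcome depends on the quantity
\begin{equation}\label{eq:kappa}
\kappa=\int_{\tau^{1/\beta}}^1r^{-\beta}\dd r,
\end{equation}
which is the order of magnitude of the energy of a corner. As $\tau\to0$ it diverges if $p\ge d+2$ and tends to $1/(d+2-p)$ otherwise. Since $\FtL(E)=\FtL(\R^d\setminus E)$, it is enough to consider $\alpha\le1/2$. In this range the optimal period is of order $1/\alpha$.

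\begin{theorem}\label{thm:box}
Let $p$ and $\bar\tau$ be as in Theorem~\ref{thm:main}. There are $C_*,c_*>0$, depending only on $d$ and $p$, such that the following holds for all $0<\tau\le\bar\tau$, $\alpha\in(0,1/2]$ and $L\ge C_*/\alpha$. Set
\[
k^*=\frac L{2h^*_{\tau,\alpha}},\qquad \Theta=\alpha\kappa\,\big(1+\alpha^{3+\beta}L\big).
\]
\begin{enumerate}[(i)]
\item If $\Theta\ge C_*$, the minimizers of $\FtL$ among sets of density $\alpha$ are periodic stripes of period $L/k$, with $k\in\{\lfloor k^*\rfloor,\lceil k^*\rceil\}$.
\item If $\Theta\le c_*$ and $\dist(k^*,\Z)\ge1/4$, some set of density $\alpha$ has lower energy than every one-dimensional set of density $\alpha$.
\end{enumerate}
\end{theorem}

Thus, for $\alpha\ge C_*/\kappa$, minimizers are stripes in every box of side at least $C_*/\alpha$. For lower densities they are stripes in every box of side at least $C_*\alpha^{-4-\beta}/\kappa$. By (ii), both thresholds have the right order in $\alpha$ and in $\tau$. In particular, the commensurability assumption in Theorem~\ref{thm:main} cannot simply be dropped, even for boxes containing many periods.

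We do not reach the full range $p>d+1$ in which \eqref{eq:F} is defined. The exponents $d+1<p\le p_d$ remain open; see Remark~\ref{rem:low}.

\subsection{Scientific context}

In one dimension, periodicity of minimizers for competing interactions has been obtained by convexity \cite{Mu,RW,CO} and by reflection positivity. The latter method was applied at fixed magnetization by Giuliani, Lebowitz and Lieb \cite{GLL09}.

In higher dimensions one must also prove that symmetry is broken. For lattice models, the idea that corners carry a positive energy which selects stripes is due to Giuliani, Lebowitz and Lieb \cite{GLL11}. It was developed in \cite{GLS}, and led Giuliani and Seiringer \cite{GS} to exact striped ground states for $p>2d$. The continuum functional \eqref{eq:F} was studied by Goldman and Runa \cite{GR}, who identified its limit as $\tau\to0$ for $p>2d$. Without volume constraint, Daneri and Runa proved exact periodicity for $p\ge d+2$, in large commensurate boxes in \cite{DR19} and in large boxes of any side in \cite{DR25}. Kerschbaum \cite{Ke} extended the commensurate result to exponents slightly below $d+2$. For isotropic energies, stripes were obtained in \cite{DR24} for $p\ge d+3$. Recently Reggiani \cite{Re} proved the minimality of lamellae of density $1/2$ for the isotropic Ohta--Kawasaki and Yukawa energies in dimensions up to seven, by means of a dual certificate.

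All the multidimensional results on exact minimality just listed concern stripes of density $1/2$. To our knowledge, \cite{DR21} is the only earlier work on \eqref{eq:F} at other densities. Theorem~\ref{thm:box}(ii) describes a low density effect which does not occur in \cite{DR25}.

\subsection{General strategy}

As in \cite{GR,DR19}, we split the energy into one-dimensional energies along the coordinate directions and a nonnegative cross term. As in the reflection positivity method, we write the kernel as a superposition of exponentials. The proofs in \cite{DR19,DR21,Ke,DR25} then localize the energy on cubes of an intermediate size and use a compactness argument, and this is where the dependence on $\bar\alpha$ arises. We use neither step.

We first prove a sharp one-dimensional inequality in which the gain of energy is an integral of a local quantity $g_i(x)\in[0,1]$. This quantity is close to $1$ when an interface lies near $x$ in direction $e_i$. Summing over the directions gives more than the gain of the optimal stripes only where two directions contribute at the same point. Near such a point there must be a corner or a very thin layer. Both are expensive, and we count them by means of mixed finite differences. The classical subadditivity of translation moduli takes the place of the compactness argument. The resulting lower bound, Proposition~\ref{prop:main}, is uniform in $\alpha$ and gives Theorem~\ref{thm:main}.

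For Theorem~\ref{thm:box}(i) we use the remainder in this bound to show that the perimeter of a minimizer is quantized, because parallel lines must cross the same number of interfaces. Part (ii) is an explicit construction.

\section{Notation and preliminary results}

Throughout, $\eps=\tau^{1/\beta}$. The letters $c,C$ denote positive constants depending only on $d$ and $\max\{\beta,1\}$, and $a\asymp b$ means $cb\le a\le Cb$. We work under the assumption
\begin{equation}\label{eq:H}
0<\alpha\le\tfrac12,\qquad\beta\ge\tfrac12,\qquad\kappa\ge\kappa_0 .
\end{equation}
Here $\kappa_0\ge2$ depends only on $d$ and $\max\{\beta,1\}$. It will be enlarged finitely many times, which does not affect the constants $c,C$. Since $\kappa\le\eps^{-\max\{\beta,1\}}$, we may assume that $\eps$ is smaller than any given constant. We define $p_d=d+2-1/\kappa_0$, with the final value of $\kappa_0$ for $\beta\le1$. If $p>p_d$, then $\beta>1/2$ and $\lim_{\tau\to0}\kappa>\kappa_0$. So it suffices to prove both theorems under \eqref{eq:H}.

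We regard $u=\chi_E$ as a function on the torus $\R^d/L\Z^d$, write $\av f$ for the average of $f$ on the torus, and set $\Delta_zf=f(\cdot+z)-f$.

An \emph{$i$-line} is a closed line $y$ of the torus parallel to $e_i$, and $\EE$ denotes the average over uniformly and independently chosen lines. By the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}, on almost every $i$-line the restriction $u_y$ agrees a.e.\ with a step function having an even number $n(y)$ of jumps per period, and
\[
P_i:=\frac1{L^d}\int_{\partial E\cap Q_L}|\nu_i^E|\dd\mathcal H^{d-1}=\frac1L\,\EE\,n(y).
\]
Let $P=\sum_iP_i$. The \emph{intervals} of $y$ are the arcs between consecutive jumps; a line without jumps has no intervals. The \emph{phase} $\sigma\in\{0,1\}$ of an interval is the value of $u$ on it. For a function $f$ of intervals we put
\[
\Sigma_i[f]=\frac1L\,\EE\sum_{I\subset y}f(I),\qquad y\text{ an $i$-line}.
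\]
Finally, $\ell_i(x)\in(0,\infty]$ is the distance from $x$ to the next jump in direction $+e_i$. Pointwise statements are meant almost everywhere.

Define
\[
\dd\mu(\lambda)=\frac{2^d}{\Gamma(p)}\lambda^{\beta-1}e^{-\eps\lambda}\dd\lambda\quad(\lambda>0),\qquad
\varphi(t)=\int e^{-\lambda t}\dd\mu=\frac{2^d\Gamma(\beta)}{\Gamma(p)}(t+\eps)^{-\beta},\qquad J=\varphi(0)-1 .
\]
In one variable, let $M$ be the convolution with $\frac\lambda2e^{-\lambda|t|}$ and let $N=1-M$. The symbol of $N$ is
\begin{equation}\label{eq:symbol}
\frac{k^2}{\lambda^2+k^2}=\frac12\int_0^\infty|e^{ikt}-1|^2\lambda e^{-\lambda t}\dd t .
\end{equation}
We write $N_i$ for $N$ acting on the variable $x_i$. For an $L$-periodic step function $f:\R\to\{0,1\}$ with $n$ jumps per period, let
\[
\mathcal E(f)=Jn-\int2\lambda\int_0^Lf\,Nf\dd t\dd\mu(\lambda).
\]
We shall use twice the following inequality. For $b_1,\dots,b_d\in[0,1]$ and $i\ne j$,
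\begin{equation}\label{eq:bonf}
b_ib_j\le\sum_lb_l-1+\prod_l(1-b_l)\le\sum_{l<m}b_lb_m .
\end{equation}
Indeed, the middle term is the expectation of $(\xi-1)_+$, where $\xi$ is a sum of independent Bernoulli variables $\xi_l$ with means $b_l$, and $\xi_i\xi_j\le(\xi-1)_+\le\binom\xi2$.

\begin{lemma}\label{lem:dec}
One has $\FtL(E)=\sum_i\F_i+\X$, where $\F_i=\frac1L\EE\,\mathcal E(u_y)$, the average being over $i$-lines, and for all $i\ne j$
\begin{equation}\label{eq:X}
\X\ge\frac12\int_0^\infty\!\!\int_0^\infty\av{|\Delta_{te_i}\Delta_{t'e_j}u|^2}\,|\varphi'''(t+t')|\dd t\dd t' .
\end{equation}
Equality holds in \eqref{eq:X} if $u$ depends only on $x_i$ and $x_j$. Moreover, $\X=0$ if and only if $E$ is one-dimensional.
\end{lemma}

\begin{proof}
Insert $K_\tau(\zeta)=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}e^{-\lambda\eps}e^{-\lambda\|\zeta\|_1}\dd\lambda$ in \eqref{eq:F} and use $|\Delta_\zeta u|=|\Delta_\zeta u|^2$. This gives
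\[
\FtL(E)=JP-\int2\lambda\Av{u\Big(1-\prod_l(1-N_l)\Big)u}\dd\mu .
\]
So the decomposition holds with $\X=\int2\lambda\av{u(\sum_lN_l-1+\prod_l(1-N_l))u}\dd\mu$. By Parseval's identity and \eqref{eq:bonf}, $\X\ge\int2\lambda\av{u\,N_iN_ju}\dd\mu$, with equality if $u$ depends only on $x_i,x_j$. By \eqref{eq:symbol}, this integral is the right-hand side of \eqref{eq:X}.

The same formulas show that $\X=0$ exactly when the Fourier coefficients of $u$ vanish at all frequencies with two nonzero components, that is, when $u=\sum_lf_l(x_l)$. If two of the $f_l$ were nonconstant, $u$ would take at least three values.
\end{proof}

\section{The one-dimensional problem}

Fix a reference period $T>0$ and set $w_1=\alpha T$, $w_0=(1-\alpha)T$. For $\sigma\in\{0,1\}$ and $\lambda>0$ let
\[
t_\sigma=\tanh\frac{\lambda w_\sigma}2,\qquad\omega_\sigma=\frac{t_{1-\sigma}}{t_0+t_1},\qquad\phi_\sigma(a)=-4\int\omega_\sigma^2\tanh\frac{\lambda a}2\dd\mu(\lambda)\quad(a>0).
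\]
The functions $\phi_\sigma$ are smooth, decreasing and strictly convex, and $\phi_\sigma'(\infty)=0$. The next lemma decouples the intervals of a line. In a sum over intervals, $\sigma$ always denotes the phase of $I$.

\begin{lemma}\label{lem:decouple}
For every $L$-periodic step function $f:\R\to\{0,1\}$,
\[
\mathcal E(f)\ge\sum_I\big(J+\phi_\sigma(|I|)\big),
\]
with equality if every interval has length $w_\sigma$.
\end{lemma}

\begin{proof}
If $f$ is constant, both sides vanish. Otherwise we use the identity
\[
\int_0^Lf\,Nf=\min_{v\in H^1(\R/L\Z)}\int_0^L(f-v)^2+\lambda^{-2}(v')^2 ,
\]
in which the minimizer is the solution of $v-\lambda^{-2}v''=f$. On an interval $I$ with midpoint $x_I$, define
\[
v(t)=\sigma+(-1)^\sigma\omega_\sigma\frac{\cosh\lambda(t-x_I)}{\cosh(\lambda|I|/2)} .
\]
Since $\omega_0+\omega_1=1$, we have $v=\omega_0$ at every jump, so $v\in H^1$. The contribution of $I$ to the integral is $\frac2\lambda\omega_\sigma^2\tanh(\lambda|I|/2)$, which proves the inequality. If all intervals have length $w_\sigma$, then $v$ is $C^1$ because $\omega_0t_0=\omega_1t_1$, and hence it is the minimizer.
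\end{proof}

In particular, periodic stripes of density $\alpha$ and period $T$ have energy
\begin{equation}\label{eq:S}
\Phi(1/T):=\frac{S(T)}T,\qquad S(T):=2J+\phi_0(w_0)+\phi_1(w_1)=-2+2\int\Big(1-\frac{2t_0t_1}{t_0+t_1}\Big)\dd\mu .
\end{equation}
We now linearize at these stripes. Put
\[
A_\sigma=-\phi_\sigma'(w_\sigma)>0,\qquad 2s=S(T)+A_0w_0+A_1w_1,\qquad R_\sigma(a)=\int_{w_\sigma}^a(a-z)\phi_\sigma''(z)\dd z\ge0 ,
\]
and notice that
\begin{equation}\label{eq:Phi}
\Phi(1/T)=2s/T-\alpha A_1-(1-\alpha)A_0 .
\end{equation}
Let $\pi_\sigma$ be the probability measure on $(w_\sigma,\infty)$ with density $\phi_\sigma''/A_\sigma$, and let $H_\sigma(t)=\pi_\sigma([t,\infty))$. Thus $H_\sigma=1$ on $(0,w_\sigma]$, $H_\sigma<1$ on $(w_\sigma,\infty)$ and $H_\sigma(\infty)=0$. Writing $A_u$ for the function $x\mapsto A_{u(x)}$, we define
\[
g_i(x)=H_{u(x)}(\ell_i(x)),\qquad\Sh=\sum_{i=1}^d\Sigma_i\big[R_\sigma(|I|)\mathbf 1_{\{|I|<w_\sigma\}}\big].
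\]

\begin{lemma}\label{lem:line}
If $f$ has $n>0$ jumps, then
\begin{equation}\label{eq:line}
\mathcal E(f)\ge sn+\sum_I\big(R_\sigma(|I|)-A_\sigma|I|\big).
\end{equation}
Consequently, for every $Q_L$-periodic set of finite perimeter,
\begin{equation}\label{eq:sumlines}
\sum_i\F_i\ge sP-\Av{A_u\sum_ig_i}+\Sh .
\end{equation}
\end{lemma}

\begin{proof}
Insert $\phi_\sigma(a)=\phi_\sigma(w_\sigma)-A_\sigma(a-w_\sigma)+R_\sigma(a)$ in Lemma~\ref{lem:decouple}. Since there are $n/2$ intervals of each phase, this gives \eqref{eq:line}. On an interval $I$ of an $i$-line,
\[
A_\sigma\int_Ig_i=\int_{w_\sigma}^\infty\min\{|I|,z\}\phi_\sigma''(z)\dd z=A_\sigma|I|-R_\sigma(|I|)\mathbf 1_{\{|I|\ge w_\sigma\}} .
\]
On a line without jumps, $\mathcal E$, $n$ and $g_i$ all vanish. Averaging over lines gives \eqref{eq:sumlines}.
\end{proof}

We call $T$ \emph{admissible} if $|s|\le1/2$.

\begin{proposition}\label{prop:1d}
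Assume \eqref{eq:H}. The function $\Phi$ is smooth and strictly convex on $(0,\infty)$, and
\begin{equation}\label{eq:Phider}
\Phi'(1/T)=2s,\qquad\Phi''(1/T)\le CT(\alpha T)^{-\beta}.
\end{equation}
It has a unique minimum point $1/T^*$, and $\alpha T\asymp1$ for every admissible $T$. A one-dimensional set of density $\alpha$ with $2k$ interfaces in $Q_L$ has energy at least $\Phi(k/L)$. In particular $\Lambda(\tau,\alpha)=\Phi(1/T^*)$ and $2h^*_{\tau,\alpha}=T^*$.
\end{proposition}

\begin{proof}
The last integrand in \eqref{eq:S} has the form $\psi(\lambda T)$, with $\psi$ depending only on $\alpha$. Since $t_1\le t_0\le1$, we have $t_1\le2t_0t_1/(t_0+t_1)\le2t_1/(1+t_1)$, and therefore
\begin{equation}\label{eq:psi}
e^{-\alpha t}\le\psi(t)\le2e^{-\alpha t}.
\end{equation}
A change of variable gives
\[
S(T)+2=\frac{2^{d+1}}{\Gamma(p)}\int_0^\infty\psi(t)\,t^{\beta-1}\,T^{-\beta}e^{-\eps t/T}\dd t .
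\]
For $m\le2$ we have $|T^m\partial_T^m(T^{-\beta}e^{-\eps t/T})|\le CT^{-\beta}$. Hence $S$ is smooth and
\begin{equation}\label{eq:Sder}
|S+2|+T|S'|+T^2|S''|\le C(\alpha T)^{-\beta}.
\end{equation}
Since $\Phi''(1/T)=T^3S''(T)$, this gives the second part of \eqref{eq:Phider}.

Apply \eqref{eq:line} to stripes of density $\alpha$ and period $1/\nu$, and use \eqref{eq:Phi}:
\begin{equation}\label{eq:support}
\Phi(\nu)\ge\Phi(1/T)+2s(\nu-1/T)+\nu R_1(\alpha/\nu).
\end{equation}
So $\Phi$ is strictly convex and $2s=\Phi'(1/T)=S-TS'$. From $A_\sigma>0$, \eqref{eq:psi} and \eqref{eq:Sder} we get
\[
\varphi(\alpha T)\le s+1\le C(\alpha T)^{-\beta}.
\]
As $\eps$ is small, $s\ge1$ for $\alpha T\le c$, while $s<-1/2$ for $\alpha T\ge C$. This proves the claims on $T^*$ and on admissible periods. The lower bound for one-dimensional sets follows from \eqref{eq:line} and \eqref{eq:Phi} with $T=L/k$.
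\end{proof}

The uniformity in $\alpha$ rests on the following estimates. The important point is that the long range $w_0\asymp1/\alpha$ of the majority phase is compensated by its small weight $A_0$.

\begin{lemma}\label{lem:est}
Assume \eqref{eq:H} and let $T$ be admissible. Then $A_1\asymp1$, $A_0\asymp\alpha^{3+\beta}$, and
\begin{equation}\label{eq:phi2}
\phi_\sigma''(z)\asymp A_\sigma w_\sigma^{1+\beta}z^{-2-\beta}\qquad\text{for }z\ge w_\sigma/2 .
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item $\int z\dd\pi_\sigma\le Cw_\sigma$, $\;H_\sigma(2w_\sigma)\ge c$, and $1-H_\sigma(t)\ge c\min\{1,t/w_\sigma-1\}$ for $t\ge w_\sigma$;
\item $R_\sigma(a)\ge cA_\sigma w_\sigma(1-a/w_\sigma)^2$ for $a\le2w_\sigma$;
\item $R_\sigma(a)\ge c\delta^{-\beta}$ whenever $a\le\delta$ and $\eps\le\delta\le w_1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_1\asymp1$, $w_0\asymp1/\alpha$ and
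\[
\phi_\sigma''(z)=2\int\omega_\sigma^2\lambda^2\sech^2\frac{\lambda z}2\tanh\frac{\lambda z}2\dd\mu .
\]
Here $1/2\le\omega_1\le1$, while $\omega_0\asymp\min\{1,\lambda w_1\}/\min\{1,\lambda w_0\}$. Hence $c\alpha\le\omega_0\le C\alpha(1+\lambda w_0)$ for all $\lambda$, and $\omega_0\ge c$ for $\lambda\ge1/w_1$. We bound $\phi''_\sigma(z)$ from above using $\sech^2(\lambda z/2)\le4e^{-\lambda z}$, and from below by restricting the integral to $1/z\le\lambda\le2/z$. This gives
\[
\phi_1''(z)\asymp z^{-2-\beta}\quad(z\ge\eps),\qquad
\phi_0''(z)\asymp\alpha^2z^{-2-\beta}\quad(z\ge w_0/2),\qquad
\phi_0''(z)\ge cz^{-2-\beta}\quad(\eps\le z\le w_1).
\]
Since $A_\sigma=\int_{w_\sigma}^\infty\phi_\sigma''$, the estimates on $A_\sigma$ and \eqref{eq:phi2} follow. Integrating \eqref{eq:phi2} gives (a), and (b) for $a\ge w_\sigma/2$. For smaller $a$ use that $R_\sigma$ is decreasing on $(0,w_\sigma)$. In case (c), $R_\sigma(a)\ge\delta\int_{2\delta}^{3\delta}\phi_\sigma''\ge c\delta^{-\beta}$.
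\end{proof}

\section{Preliminary lemmas}

Let $\delta\in(\eps,1)$. We call an interval \emph{short} if its length is at most $\delta$. With $D_{ij}(t,t')=\av{|\Delta_{te_i}\Delta_{t'e_j}u|}$, we define
\[
Y=\sum_{i=1}^d\Sigma_i\big[\mathbf 1_{\{|I|\le\delta\}}\big],\qquad
Z=\max_{i\ne j}\ \sup_{t,t'\ge\delta}\frac{D_{ij}(t,t')}{tt'} .
\]
Thus $Y$ is the density of short intervals, and $Z$ measures the density of corners visible at scale $\delta$. Until $\delta$ is fixed in Proposition~\ref{prop:main}, constants do not depend on it.

\begin{lemma}\label{lem:corner}
One has $\displaystyle Z\int_\eps^\delta r^{-\beta}\dd r\le C\X$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be continuous and subadditive on $(0,\infty)$. Averaging $f(a)\le f(z)+f(a-z)$ over $z\in(0,a)$ gives $f(a)\le\frac2a\int_0^af$. For $t\ge r$ and $m=\lceil t/r\rceil\le2t/r$, it follows that
\[
f(t)\le mf(t/m)\le\frac{8t}{r^2}\int_0^rf .
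\]
The function $D_{ij}$ is subadditive in each variable. Hence, for $r\le\delta$ and a pair $i\neq j$ attaining the maximum in $Z$,
\[
r^4Z\le64\int_0^r\!\!\int_0^rD_{ij}(t,t')\dd t\dd t' .
\]
Multiply by $2\varphi''''(2r)$ and integrate over $r\in(\eps,\delta)$. On the left, $r^4\varphi''''(2r)\ge cr^{-\beta}$. On the right,
\[
\int_{\max\{t,t'\}}^\infty2\varphi''''(2r)\dd r\le|\varphi'''(t+t')| .
\]
Finally $|\Delta_{te_i}\Delta_{t'e_j}u|\le|\Delta_{te_i}\Delta_{t'e_j}u|^2$, because this quantity is an integer, and we conclude by \eqref{eq:X}.
\end{proof}

The next lemma says that a point which is close to interfaces in two different directions is close to a corner or to a short interval.

\begin{lemma}\label{lem:two}
For $i\ne j$ and $z,z'\ge\delta$,
\[
\av{\mathbf 1_{\{\ell_i\le z,\ \ell_j\le z'\}}}\le4zz'Z+(z+z')Y .
\]
\end{lemma}

\begin{proof}
Consider the points with $\ell_i\le z$ for which the next interval in direction $+e_i$ is short. They fill at most a fraction $zY$ of the torus. Discard them, together with the analogous points for $j$ and $z'$.

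Let $x$ be a remaining point with $\ell_i(x)\le z$ and $\ell_j(x)\le z'$. Put $m=\lfloor\ell_i(x)/\delta\rfloor+1\le2z/\delta$ and $m'=\lfloor\ell_j(x)/\delta\rfloor+1\le2z'/\delta$. Then
\[
u(x+m\delta e_i)=u(x+m'\delta e_j)=1-u(x).
\]
Whatever the value of $u$ at the fourth vertex of the rectangle, $|\Delta_{m\delta e_i}\Delta_{m'\delta e_j}u(x)|\ge1$. By telescoping,
\[
1\le\sum_{k=0}^{\lfloor2z/\delta\rfloor-1}\ \sum_{k'=0}^{\lfloor2z'/\delta\rfloor-1}|\Delta_{\delta e_i}\Delta_{\delta e_j}u(x+k\delta e_i+k'\delta e_j)| .
\]
The right-hand side has average at most $4zz'\delta^{-2}D_{ij}(\delta,\delta)\le4zz'Z$.
\end{proof}

We can now prove the main estimate. Define
\[
\D=\frac12\X+\frac12\Sh+\Av{A_u\prod_i(1-g_i)}\ \ge0 .
\]

\begin{proposition}\label{prop:main}
There is a constant $\delta_0>0$ such that the following holds under \eqref{eq:H}, if $\kappa_0$ is large enough. Let $T$ be admissible, $\delta\in[\delta_0/2,\delta_0]$, $L>0$, and let $E$ be a $Q_L$-periodic set of density $\alpha$. Then $\delta\le w_1/4$ and
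\begin{gather}
\FtL(E)\ge\Phi(1/T)+s\,(P-2/T)+\D,\label{eq:master}\\
\kappa Z+Y+\sum_{i<j}\av{A_ug_ig_j}\le C\D .\label{eq:control}
\end{gather}
If $\D=0$, then $E$ consists of periodic stripes of period $T$.
\end{proposition}

\begin{proof}
Since $w_1\ge c$, we can require $\delta_0<1$ and $\delta_0\le w_1/4$ for all admissible $T$. By Lemma~\ref{lem:est}(c), $Y\le C\delta^\beta\Sh$.

On $\{u=\sigma\}$ we have $g_ig_j=\iint\mathbf 1_{\{\ell_i\le z,\,\ell_j\le z'\}}\dd\pi_\sigma(z)\dd\pi_\sigma(z')$. Lemmas~\ref{lem:two} and~\ref{lem:est} therefore give
\[
\sum_{i<j}\av{A_ug_ig_j}\le C\sum_\sigma A_\sigma\big(w_\sigma^2Z+w_\sigma Y\big)\le C(Z+Y),
\]
because $A_1w_1^2\asymp1$ and $A_0w_0^2\asymp\alpha^{1+\beta}$. By Lemma~\ref{lem:corner}, the right-hand side is at most
\[
C\Big(\int_\eps^\delta r^{-\beta}\dd r\Big)^{-1}\X+C\delta^\beta\Sh .
\]
We first fix $\delta_0$ so that $C\delta_0^{1/2}\le1/2$. We then take $\kappa_0$ so large that $\eps<\delta_0/2$ and $\int_\eps^{\delta_0/2}r^{-\beta}\dd r\ge\kappa/2\ge2C$. With these choices
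\begin{equation}\label{eq:absorb}
\sum_{i<j}\av{A_ug_ig_j}\le\frac12\X+\frac12\Sh,
\end{equation}
and \eqref{eq:control} holds.

By \eqref{eq:bonf}, $\sum_ig_i\le1-\prod_i(1-g_i)+\sum_{i<j}g_ig_j$. The volume constraint gives $\av{A_u}=\alpha A_1+(1-\alpha)A_0$. So Lemma~\ref{lem:dec}, \eqref{eq:sumlines} and \eqref{eq:Phi} yield
\[
\FtL(E)\ge\Phi(1/T)+s\,(P-2/T)+\Av{A_u\prod_i(1-g_i)}+\X+\Sh-\sum_{i<j}\av{A_ug_ig_j},
\]
and \eqref{eq:master} follows from \eqref{eq:absorb}.

If $\D=0$, then $\X=0$, so $u$ depends on one coordinate, say $x_1$, and $g_j=0$ for $j\neq1$. Since $\Sh=0$, no interval is shorter than $w_\sigma$. Since $g_1=1$ almost everywhere, no interval is longer.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:box}}

\subsection{Proof of Theorem~\ref{thm:main}}

Passing to the complement if necessary, we may assume \eqref{eq:H}. The statement on $\Lambda(\tau,\alpha)$ is contained in Proposition~\ref{prop:1d}. For $T=T^*$ we have $s=0$, so Proposition~\ref{prop:main} gives
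\[
\FtL(E)\ge\Lambda(\tau,\alpha)+\D .
\]
Equality in the theorem forces $\D=0$, and then $E$ consists of periodic stripes of period $T^*$. \qed

\subsection{Proof of Theorem~\ref{thm:box}(i)}

By Theorem~\ref{thm:main} we may assume $k^*\notin\Z$. Let $k_-=\lfloor k^*\rfloor$ and $k_+=\lceil k^*\rceil$, and recall that $k^*\asymp\alpha L$ is large. Fix $\delta\in[\delta_0/2,\delta_0]$ with $L/\delta\in\N$. Let $E$ be a set of density $\alpha$ with
\[
\FtL(E)\le\min\{\Phi(k_-/L),\Phi(k_+/L)\}.
\]
It suffices to show that $E$ consists of periodic stripes of period $L/k_-$ or $L/k_+$.

\medskip
\noindent\textbf{Step 1: choice of the reference period.}
By \eqref{eq:Phider}, on $[k_-/L,k_+/L]$ we have $\Phi''\le C/\alpha$, and hence $|\Phi'|\le C/(\alpha L)$. If $C_*$ is large, all the corresponding periods are admissible. Apply \eqref{eq:master} with $T=L/k_+$, where $s>0$, and with $T=L/k_-$, where $s<0$. This gives $k_-\le LP/2\le k_+$. From now on we take
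\[
T=2/P,\qquad\theta=\dist(L/T,\Z).
\]
With this choice, \eqref{eq:master} and the bound on $\Phi'$ give
\begin{equation}\label{eq:Dsmall}
\D\le\min_\pm\Phi(k_\pm/L)-\Phi(1/T)\le\frac{C\theta}{\alpha L^2}.
\end{equation}
By Proposition~\ref{prop:main}, it remains to prove that $\theta=0$. From \eqref{eq:control} and \eqref{eq:Dsmall},
\begin{equation}\label{eq:Xi}
\Xi:=L^2Z+LY\le C\theta\Big(\frac1{\alpha\kappa}+\frac1{\alpha L}\Big).
\end{equation}

\noindent\textbf{Step 2: comparison of parallel lines.}
For two $i$-lines $y,y'$, let $b(y)$ be the number of short intervals of $y$, and let
\[
m(y,y')=\frac1\delta\int_0^L|\Delta_\delta u_y-\Delta_\delta u_{y'}|\dd t .
\]
We can write $y'=y+\sum_{j\ne i}t_je_j$ with $t_j$ uniform in $[L,2L)$. Changing one coordinate at a time and using $D_{ij}(\delta,t_j)\le2\delta LZ$, we get
\begin{equation}\label{eq:mb}
\EE\,m(y,y')\le CL^2Z,\qquad\EE\,b(y)\le LY .
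\end{equation}
The quantity $\delta^{-1}\int_0^L|\Delta_\delta u_y|$ is the number of cells of a grid of mesh $\delta$ across which $u_y$ changes value, averaged over the translates of the grid. A cell containing $r\ge2$ jumps contains $r-1\ge r/2$ short intervals. So this quantity lies between $n(y)-2b(y)$ and $n(y)$, and therefore
\begin{equation}\label{eq:count}
\EE\,|n(y)-n(y')|\le C\Xi .
\end{equation}
Now choose one random line $y_i$ in each direction. The integer $\frac12\sum_in(y_i)$ has mean $LP/2=L/T$. Hence
\[
\theta\le\EE\,\Big|\frac12\sum_in(y_i)-\frac LT\Big|\le C\Xi .
\]
By \eqref{eq:Xi}, there is a constant $C_1$ such that $\theta=0$ whenever $\alpha\kappa\ge C_1$ and $\alpha L\ge C_1$.

We take $C_*\ge2C_1$ and are left with the case $\alpha\kappa<C_1$. Then $\Theta\ge C_*$ implies
\begin{equation}\label{eq:caseb}
\alpha^{4+\beta}\kappa L\ge\frac{C_*}2,\qquad\alpha^{3+\beta}L\ge\frac{C_*}{2C_1}.
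\end{equation}
In this case a few corners are affordable. We shall show that they cannot change the number of stripes without straining the neighbouring ones too much. Let $\eta=\eta_0\alpha\kappa\le1$, where $\eta_0\le1/C_1$ is a small constant to be chosen.

\medskip
\noindent\textbf{Step 3: the local density of stripes.}
The \emph{strain} of an interval is $\xi(I)=\min\{1,\,||I|/w_\sigma-1|\}$. Let $\gamma_i$ be the indicator function of $\{x:\ell_i(x)\le2w_{u(x)}\}$. By Lemma~\ref{lem:est}(a),
\begin{equation}\label{eq:gamma}
\gamma_i\le Cg_i,\qquad1-\gamma_i\le C(1-g_i).
\end{equation}
We claim that
\begin{equation}\label{eq:strain}
\Sigma_i[A_\sigma w_\sigma\xi^2]\le C\D .
\end{equation}
The intervals shorter than $w_\sigma$ contribute at most $C\Sh$, by Lemma~\ref{lem:est}(b). For the others, Lemma~\ref{lem:est}(a) gives $w_\sigma\xi(I)^2\le C\int_I\gamma_i(1-g_i)$. Moreover, by \eqref{eq:gamma},
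\[
\gamma_i(1-g_i)\le\prod_j(1-g_j)+C\sum_{j\ne i}g_ig_j .
\]
So \eqref{eq:strain} follows from \eqref{eq:control}.

On each interval $I$ of an $i$-line define
\[
r_i=\gamma_i\Big(\frac{w_\sigma}{\min\{|I|,2w_\sigma\}}-1\Big),\qquad\rho_i=\frac{\gamma_i+r_i}T ,
\]
and set $r_i=\rho_i=0$ on lines without jumps. Then $\int_I\rho_i=w_\sigma/T$, so two consecutive intervals carry total mass $1$. It follows that $\rho=\sum_i\rho_i$ has average $P/2=1/T$. Put
\[
\B=\Big|\sum_i\gamma_i-1\Big|+\sum_i(|r_i|-\eta)_+ .
\]
Directly from the definitions,
\begin{equation}\label{eq:pointwise}
\begin{aligned}
&|T\rho-1|\le d\eta+\B&&\text{everywhere},\\
&|T\rho_1-1|\le\eta+\B\quad\text{and}\quad T(\rho-\rho_1)\le2\B&&\text{on }\{\gamma_1=1\},
\end{aligned}
\end{equation}
and likewise in the other directions.

To estimate $\B$, observe that $|\sum_i\gamma_i-1|\le\prod_i(1-\gamma_i)+\sum_{i<j}\gamma_i\gamma_j$. If $\xi(I)\le\eta/2$, then $|r_i|\le\eta$ on $I$. Otherwise $\int_I|r_i|=w_\sigma\xi(I)\le2w_\sigma\xi(I)^2/\eta$. Using \eqref{eq:gamma}, \eqref{eq:control}, \eqref{eq:strain} and $A_\sigma\ge c\alpha^{3+\beta}$, we obtain
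\begin{equation}\label{eq:B}
\av\B\le\frac{C\D}{\eta\,\alpha^{3+\beta}} .
\end{equation}

\noindent\textbf{Step 4: a reference line.}
After permuting the coordinates, $P_1\ge P/d$, so that $\EE\,n(y)\ge c\alpha L$ for $1$-lines. Call a $1$-line \emph{regular} if it has jumps and all its intervals satisfy $\xi\le1/2$.

By \eqref{eq:count} and \eqref{eq:Xi}, the fraction of $1$-lines without jumps is at most
\[
\frac{C\Xi}{\alpha L}\le\frac C{\alpha^2\kappa L}+\frac C{(\alpha L)^2}.
\]
Since $A_\sigma w_\sigma\ge c\alpha^{2+\beta}$, \eqref{eq:strain} and \eqref{eq:Dsmall} show that the fraction of $1$-lines having an interval with $\xi>1/2$ is at most
\[
CL\alpha^{-2-\beta}\D\le\frac C{\alpha^{3+\beta}L}.
\]
By \eqref{eq:caseb}, at least half of the $1$-lines are regular if $C_*$ is large. By \eqref{eq:mb} and Markov's inequality, there is then a regular line $y_0$ such that
\begin{equation}\label{eq:y0}
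\EE_y\,m(y,y_0)\le CL^2Z,\qquad\int_{y_0}\B\le CL\av\B .
\end{equation}
Note that $\gamma_1=1$ on $y_0$, and that $k_0:=\int_{y_0}\rho_1=n(y_0)/2$ is an integer.

\medskip
\noindent\textbf{Step 5: conclusion.}
Let $y$ be a $1$-line and put $m'=m(y,y_0)+b(y)$. Choose a grid of mesh $\delta$ on $\R/L\Z$ which avoids the jumps of both lines, and such that the increments of $u_y$ and $u_{y_0}$ differ across at most $m(y,y_0)$ cells. Call a cell \emph{bad} if these increments differ, or if it contains more than one jump of $u_y$. There are at most $m'$ bad cells. The intervals of $y_0$ are longer than $\delta$. Hence in any other cell either neither line has a jump, or both have exactly one, of the same sign.

The upward jumps divide $y_0$ into arcs of length between $T/2$ and $3T/2$, each made of two intervals. Call such an arc \emph{intact} if its closure meets no bad cell. At most $2m'$ arcs are not intact. To each intact arc there corresponds an arc of $y$, again made of two intervals, whose three jumps lie in the same cells. Its intervals have length at most $\frac32w_\sigma+2\delta\le2w_\sigma$.

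Let $G_0\subset y_0$ be the union of the intact arcs, and let $G\subset y$ be the union of the corresponding arcs, which are disjoint. Then $\gamma_1=1$ on $G$ and $\int_G\rho_1=\int_{G_0}\rho_1$. If all arcs are intact, $G$ and $G_0$ are the whole lines. Otherwise the intact arcs form at most $2m'$ maximal runs, and the length of each run changes by at most $2\delta$ in passing to $y$. In both cases
\[
\big||G|-|G_0|\big|\le4\delta m',\qquad|y\setminus G|+|y_0\setminus G_0|\le CTm' .
\]
We now write
\[
\int_y\Big(\rho-\frac1T\Big)-\Big(k_0-\frac LT\Big)
=\int_{y\setminus G}\Big(\rho-\frac1T\Big)+\int_G(\rho-\rho_1)-\int_{y_0\setminus G_0}\Big(\rho_1-\frac1T\Big)-\frac{|G|-|G_0|}T .
\]
By \eqref{eq:pointwise} and $T\asymp1/\alpha$, the modulus of the right-hand side is at most
\[
C(\eta+\alpha)m'+C\alpha\Big(\int_y\B+\int_{y_0}\B\Big).
\]
Average over $y$. The first integral on the left has mean zero, because $\av\rho=1/T$. Using \eqref{eq:mb} and \eqref{eq:y0}, and then \eqref{eq:Xi}, \eqref{eq:B} and \eqref{eq:Dsmall}, we find
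\[
\theta\le\Big|k_0-\frac LT\Big|\le C(\eta+\alpha)\Xi+C\alpha L\av\B
\le C\theta\Big(\eta_0+\frac1\kappa+\frac1{\alpha L}+\frac1{\eta_0\,\alpha^{4+\beta}\kappa L}\Big).
\]
The constant $C$ does not depend on $\eta_0$, $\kappa_0$ or $C_*$. Choose $\eta_0$ small, enlarge $\kappa_0$ for the last time, and then take $C_*$ large. By \eqref{eq:caseb} we obtain $\theta\le\theta/2$, and so $\theta=0$. \qed

\subsection{Proof of Theorem~\ref{thm:box}(ii)}

Let $T=T^*$ and $w=\alpha T\asymp1$, and write $L=(k+\theta)T$ with $k\in\N$ and $\theta\in[1/4,3/4]$. Since $\alpha\le\alpha\kappa\le c_*$, we may assume $\alpha\le1/4$.

\medskip
\noindent\textbf{Step 1: one-dimensional sets.}
For $\nu=1/T\pm1/(4L)$, \eqref{eq:support} and Lemma~\ref{lem:est}(b) give $\Phi(\nu)\ge\Lambda(\tau,\alpha)+c/(\alpha L^2)$. By the convexity of $\Phi$ and Proposition~\ref{prop:1d}, every one-dimensional set of density $\alpha$ has energy at least
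\begin{equation}\label{eq:1dlower}
\Lambda(\tau,\alpha)+\frac c{\alpha L^2}.
\end{equation}

\noindent\textbf{Step 2: the competitor.}
Fix an integer $1\le m\le k$. For $j=0,1$, let $f_j$ be the $L$-periodic indicator function of $k+j$ intervals of length $w$ per period, with left endpoints $x_l$ placed as follows. The first is at $0$, the first $k-m$ spacings $x_{l+1}-x_l$ equal $T$, and the remaining $m+j$ spacings equal $(m+\theta)T/(m+j)$. All spacings are at least $T/2\ge2w$. Their deviations $d_l$ from $T$ satisfy, over one period,
\[
\sum_ld_l=(\theta-j)T,\qquad\sum_ld_l^2\le T^2/m .
\]
Define $E$ by
\[
u(x)=f_0(x_1)+f(x_1)\chi(x_2),\qquad f=f_1-f_0,
\]
where $\chi$ is the $L$-periodic indicator function of $[0,\theta L)$. The density of $E$ is $(k+\theta)w/L=\alpha$.

Integrating the exponential kernel over pairs of intervals gives
\[
\mathcal E(f_j)=\sum_{l=1}^{k+j}\Big(-2+2\varphi(w)+\sum_{r\ge1}W(x_{l+r}-x_l)\Big),\qquad W(t)=2\big(\varphi(t+w)-2\varphi(t)+\varphi(t-w)\big).
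\]
The same formula gives $S(T)=-2+2\varphi(w)+\sum_{r\ge1}W(rT)$. For $t\ge2w$ we have $W''(t)\le Ct^{-4-\beta}$. Also
\[
\sum_l(x_{l+r}-x_l-rT)=r\sum_ld_l,\qquad\sum_l(x_{l+r}-x_l-rT)^2\le r^2\sum_ld_l^2 .
\]
Expanding $W$ at $rT$, we therefore get
\[
\mathcal E(f_j)\le(k+j)S(T)+(\theta-j)T\sum_{r\ge1}rW'(rT)+\frac{CT^{-2-\beta}}m .
\]
The linear terms cancel in the average with weights $1-\theta$ and $\theta$, so
\[
\F_1=\frac{(1-\theta)\mathcal E(f_0)+\theta\mathcal E(f_1)}L\le\Lambda(\tau,\alpha)+\frac{C\alpha^{2+\beta}}{mL}.
\]

A $2$-line with jumps has two intervals, both of length at least $L/4$. By \eqref{eq:S} and \eqref{eq:psi}, applied with its own period and density, its energy is at most $-2+4\varphi(L/4)\le0$. Hence $\F_2\le0$, and clearly $\F_i=0$ for $i\ge3$.

The function $f$ takes values in $\{0,\pm1\}$ and is a signed sum of at most $2m+1$ indicator functions of intervals of length $w$ per period. So $\av{|\Delta_tf|^2}\le Cm\min\{t,1\}/L$, while $\av{|\Delta_{t'}\chi|^2}\le2t'/L$. Since $\int_0^\infty t'|\varphi'''(t+t')|\dd t'=|\varphi'(t)|$, the equality case of \eqref{eq:X} gives
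\[
\X\le\frac{Cm}{L^2}\int_0^\infty\min\{t,1\}|\varphi'(t)|\dd t\le\frac{Cm\kappa}{L^2}.
\]

\noindent\textbf{Step 3: conclusion.}
Take $m=\lceil(\alpha^{2+\beta}L/\kappa)^{1/2}\rceil$. Then $m\le\lceil(\alpha L)^{1/2}\rceil\le k$ if $C_*$ is large, and
\[
\FtL(E)-\Lambda(\tau,\alpha)\le\frac C{L^2}\Big(m\kappa+\frac{\alpha^{2+\beta}L}m\Big)\le\frac C{\alpha L^2}\Big(\alpha\kappa+(\alpha^{4+\beta}\kappa L)^{1/2}\Big)\le\frac{C(\Theta+\Theta^{1/2})}{\alpha L^2}.
\]
If $c_*$ is small, the energy of $E$ is below \eqref{eq:1dlower}. \qed

\begin{remark}\label{rem:low}
Our argument needs corners to be expensive, that is $\kappa\ge\kappa_0$, and this fails for $p$ close to $d+1$. The following computation indicates how little room there is in that range. Let $d=2$, $0<\beta<1$ and $\eps=0$. By the formulas in the proof of Lemma~\ref{lem:dec}, an isolated stripe of width $a$ and an isolated square of side $a$ have energy per unit area of the set equal to
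\[
\frac2a\big(-1+\varphi(a)\big)\qquad\text{and}\qquad\frac4a\big(-1+B\varphi(a)\big),\qquad B=1+\frac{1-2^{-\beta}}{1-\beta},
\]
respectively. After optimizing in $a$, both are negative and the ratio of the second to the first is $2B^{-1/\beta}$. This is smaller than $1$ for every $\beta\in(0,1)$, so stripes are better, but it tends to $1$ as $\beta\to0$. We expect Theorem~\ref{thm:main} to hold for all $p>d+1$. A proof would have to be asymptotically sharp on squares as well as on stripes.
\end{remark}

\end{document}
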